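\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\makeatletter
\let\c@equation=\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}
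\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\hH}{\widehat H}

\title{Twisted spheres and the Swan theory of the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the algebraic $K$-theory of finite $p$-complete spectra with a homotopy action of a finite group whose Sylow $p$-subgroups are cyclic. It splits in the manner of tom Dieck, except that the summand of a subgroup of order $p^j$ occurs once for every element of $(\Z_p/\Z)^j$. This rests on a classification: modulo free actions, every homotopy action of $C_p$ on a finite spectrum is a finite sum of trivial actions, each twisted by a $p$-adic multiple of a representation. We determine the integral Swan ring of the sphere for $C_p$ additively, and show that for every non-trivial finite group the Burnside ring has a cokernel of uncountable rank in the Swan ring.
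\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article computes the Swan theory of the sphere spectrum for groups with cyclic Sylow subgroups, and compares it with the Burnside ring for all finite groups.

For a finite group $G$ and a commutative ring spectrum $R$, let
\[ \Rep(G;R)=\Fun(BG,\Perf(R)) \]
be the $\infty$-category of perfect $R$-modules with a homotopy action of $G$. Its algebraic $K$-theory is the \emph{Swan theory} of $R$, and its Grothendieck ring $\Sw(G;R)$ is the \emph{Swan ring}. Over a field this is the representation ring, and over $\Z$ it is the ring behind Swan's induction theorems \cite{Swan}. Clausen, Mathew, Naumann and Noel \cite{CMNN} use these rings to prove descent theorems for the $K$-theory of ring spectra. The sphere $\Sph$ is the universal case. Its Swan theory was studied by Malkiewich \cite{Malkiewich} through the coassembly map, and a variant built from spaces appears in work of Williams \cite{Williams} and of Malkiewich and Merling \cite{MM}. To our knowledge, $\Sw(G;\Sph)$ had not been computed for any non-trivial group.

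The difficulty is that a homotopy action comes with neither cells nor fixed points. Over a field or over $\Z$, permutation modules still generate all representations as a thick subcategory, see Mathew's appendix to \cite{Treumann} and \cite{BG}. Over the sphere, the Segal conjecture describes the maps between permutation objects, which suggests the Burnside ring as a first approximation. There are further objects, however. By Atiyah's completion theorem \cite{Atiyah}, one can form $p$-adic multiples of a reduced representation of a $p$-group, and the $J$-homomorphism turns these into actions on the sphere. These \emph{twisted spheres} are classical. We prove that for cyclic groups they account for everything.

\paragraph{Results}
Write $\Sph_p$ for the $p$-complete sphere and $\Lambda=\Z_p/\Z$. The \emph{stable module category} $\St(G;R)$ is the Verdier quotient of $\Rep(G;R)$ by the perfect $R[G]$-modules. In the first part of the paper we determine it for the group of order $p$.

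\begin{thm*}[Theorem \ref{thm:Cp}]
The twisted spheres define an equivalence
\[ \bigoplus_{\Lambda}\Perf(\Sph_p)\simeq \St(C_p;\Sph_p). \]
\end{thm*}

The theorems of Lin \cite{Lin} and Gunawardena \cite{Gunawardena} identify the summand at $0\in\Lambda$. The new assertions are that the summands are orthogonal and that they exhaust the category. It follows that the Tate construction of an arbitrary homotopy action of $C_p$ on a finite spectrum is a finite $p$-complete spectrum.

The proof has two algebraic steps. A compactness argument shows that localized Borel cohomology, as a module over the Steenrod algebra, is built from the cohomology of twisted spheres. We then exhibit an identity which holds for the values of the total $p$-th power operation, and which fails for the Thom class of a twisted sphere with non-integral exponent. Combined with the work of Adams, Gunawardena and Miller \cite{AGM}, this separates the summands.

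In the second part we turn to $K$-theory.

\begin{thm*}[Theorem \ref{thm:splitting}]
Let $G$ be a finite group with a cyclic Sylow $p$-subgroup of order $p^k$. For $0\le j\le k$, let $W_j$ be the Weyl group of a subgroup of order $p^j$. Then
\[ K(\Rep(G;\Sph_p))\simeq\bigoplus_{j=0}^k\ \bigoplus_{\Lambda^j}K(\Sph_p[W_j]). \]
\end{thm*}

The integral theory is described by a fibre sequence when all Sylow subgroups are cyclic (Theorem \ref{thm:integral}). For Swan rings we obtain the following.

\begin{thm*}[Theorems \ref{thm:SwCp} and \ref{thm:burnside}]
There is an isomorphism of abelian groups
\[ \Sw(C_p;\Sph)\cong \Z\oplus\Cl(\Z[\zeta_p])\oplus\Z[\Z_p/\Z]. \]
For every non-trivial finite group $G$, the map from the Burnside ring to $\Sw(G;\Sph)$ has a cokernel of uncountable rank. This map is injective if $G$ is a $p$-group.
\end{thm*}

We do not compute the Swan theory of groups with a non-cyclic Sylow subgroup, see Remark \ref{rem:noncyclic}.

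\paragraph{Structure}
Section 1 contains the algebra of Steenrod operations on Tate cohomology. Section 2 constructs twisted spheres and classifies the actions of $C_p$. Section 3 passes to larger groups and to $K$-theory. The appendix proves the formal properties of stable module categories that we use.

\section{Steenrod operations on Tate cohomology}

In this section we study modules over the Tate cohomology of $C_p$ with compatible Steenrod operations. We find the simple ones in Proposition \ref{prop:simple} and compute their $\Ext$-groups over the Steenrod algebra in Proposition \ref{prop:ext}.

Fix a prime $p$ and write $C=C_p$. Cohomology has coefficients in $\F_p$, and $(\Sigma M)^i=M^{i-1}$. The ring $H^*(BC)$ has a basis consisting of the $y^i$ and $xy^i$, where $|x|=1$ and $y=\beta x$. For $p=2$ we have $\beta=\Sq^1$ and $y=x^2$. We set
\[ \hH=H^*(BC)[y^{-1}], \]
which is one-dimensional in each degree. The total Steenrod operation is $\mathcal P_t=\sum P^it^i$ for odd $p$ and $\mathcal P_t=\sum\Sq^it^i$ for $p=2$. The Steenrod algebra $\A$ is the increasing union of the usual finite sub-Hopf algebras $\A(r)$, and it is free over each of them.

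\subsection{Tate modules and their twists}

\begin{definition}
A \emph{Tate module} is a graded $\hH$-module with an action of $\A$ that satisfies the Cartan formula. It is \emph{finite} if it is finite-dimensional in each degree.
\end{definition}

\begin{construction}\label{constr:twist}
For an integer $a$, put $\hH(a)=\Sigma^{-2a}\hH$, and let $U_a$ be the generator $y^a$, which now has degree $0$. Then
\begin{equation}\label{eq:thom}
\beta U_a=0,\qquad
\mathcal P_tU_a=\begin{cases}(1+y^{p-1}t)^aU_a&\text{for $p$ odd,}\\ (1+xt)^{2a}U_a&\text{for $p=2$.}\end{cases}
\end{equation}
Each binomial coefficient $\binom ai$ modulo $p$ depends only on $a$ modulo a power of $p$. Hence the same formulas define a Tate module $\hH(a)=\hH\cdot U_a$ for every $a\in\Z_p$. The \emph{twist} of a Tate module $M$ is $M(a)=M\otimes_{\hH}\hH(a)$. We use two properties of twists.
\begin{enumerate}[\itshape i)]
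\item We have $M(a)(b)=M(a+b)$. For an integer $n$, the map $mU_n\mapsto my^n$ is an isomorphism $M(n)\cong\Sigma^{-2n}M$.
\item Fix $r$. If $a$ and $b$ are sufficiently close in $\Z_p$, then $mU_a\mapsto mU_b$ is an isomorphism $M(a)\cong M(b)$ of $\A(r)$-modules.
\end{enumerate}
\end{construction}

\begin{prop}\label{prop:simple}
The Tate modules $\Sigma^d\hH(a)$ are simple. Every finite Tate module $M$ has a composition series of length $\dim M^0$ whose factors have this form.
\end{prop}
\begin{proof}
A non-zero submodule of $\hH(a)$ contains $U_a$ or $xU_a$. Since $\beta(xU_a)=yU_a$, it contains $U_a$ in either case. So $\hH(a)$ is simple.

Let $M\neq0$ be finite. It suffices to embed some $\Sigma^d\hH(a)$ in $M$, and then to apply induction to the quotient. The augmentation ideal of $\A(r)$ is nilpotent, so it annihilates some non-zero homogeneous element of $M$. Write this element as $y^{n_r}m_r$, with $n_r\in\Z$ and $m_r\in M^0\cup M^1$. The set $M^0\cup M^1$ is finite and $\Z_p$ is compact. After passing to a subsequence, we may therefore assume that $m_r=m$ is constant and that $n_r$ converges to an element $-a\in\Z_p$.

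By property \textit{i)}, the augmentation ideal of $\A(r)$ annihilates $mU_{n_r}\in M(n_r)$. By property \textit{ii)}, every Steenrod operation of positive degree annihilates $mU_{-a}\in M(-a)$. This element thus defines a non-zero map of Tate modules $\Sigma^{|m|}\hH\to M(-a)$. The map is injective because its source is simple. Twisting by $a$ gives the required embedding.
\end{proof}

We call the class of $a$ in $\Lambda=\Z_p/\Z$ the \emph{weight} of $\Sigma^d\hH(a)$. Both the weight and the parity of $d$ are isomorphism invariants. Indeed, $\beta$ vanishes exactly in the degrees congruent to $d$ modulo $2$, and in these degrees $\mathcal P_t$ determines $a$ up to an integer. The simple modules of weight $0$ are the $\Sigma^d\hH$.

\begin{remark}
For unstable modules, localized Borel cohomology is the subject of the algebraic Smith theory of Dwyer and Wilkerson \cite{DW}. Non-zero weights do not occur there, see Corollary \ref{cor:spaces}. Our weights are analogous to the exponents in $\Z_p/\Z$ of the stratified bundles studied by Gieseker \cite{Gieseker}.
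\end{remark}

\subsection{Power operations and the vanishing of Ext}

We first recall the algebraic form of the total $p$-th power operation.

\begin{construction}
Up to a suspension, the \emph{Singer construction} on an $\A$-module $B$ is a Tate module $R(B)$ whose underlying $\hH$-module is $\hH\otimes B$; see \cite{AGM} and \cite[Section 3]{LR}. If $B$ is the cohomology of a finite spectrum $Y$, it is the localized Borel cohomology of $Y^{\otimes p}$. The functor $R$ is exact, and $R(\F_p)=\hH$.

We need only the following part of the formulas for the Steenrod action. For $p=2$,
\begin{equation}\label{eq:singer2}
\mathcal P_t(1\otimes b)=\sum_{j\geq0}\Big(\frac{xt^2}{1+xt}\Big)^j\otimes\Sq^jb .
\end{equation}
For odd $p$, we have $\beta(1\otimes b)=0$ and, modulo multiples of $x$,
\begin{equation}\label{eq:singerp}
\mathcal P_t(1\otimes b)\equiv\sum_{j\geq0}\Big(\frac{y^{(p-1)^2}t^p}{(1+y^{p-1}t)^{p-1}}\Big)^j\otimes P^jb .
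\end{equation}
For odd $p$, let $R'(B)\subset R(B)$ be the $\A$-submodule spanned by the elements $y^{(p-1)i}\otimes b$ and $xy^{(p-1)i-1}\otimes b$. For $p=2$, put $R'(B)=R(B)$.
\end{construction}

Let $\res\colon\Sigma\hH\to\F_p$ extract the coefficient of $xy^{-1}$. We use the following results of Lin, Davis, Mahowald and Adams \cite{LDMA} and of Adams, Gunawardena and Miller \cite[Theorem 1.3 and Section 2]{AGM}.

\begin{thm}\label{thm:AGM}
\begin{enumerate}[i)]
\item The map $\res$ is $\A$-linear and induces an isomorphism $\Ext_\A(\F_p,\F_p)\cong\Ext_\A(\Sigma\hH,\F_p)$.
\item If $F$ is a free $\A$-module, then $R'(F)$ is a flat $\A$-module.
\end{enumerate}
\end{thm}

The next lemma shows that values of the power operation cannot be mapped to a module of non-zero weight. The substitution in its proof is the one used by Bullett and Macdonald \cite{BM} to express the Adem relations.

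\begin{lemma}\label{lem:hom}
Let $B$ be an $\A$-module and $a\in\Z_p\setminus\Z$. Then every map of Tate modules $f\colon R(B)\to\Sigma^d\hH(a)$ is zero.
\end{lemma}
\begin{proof}
Put $w=t^p(1+t)^{1-p}\in\F_p[[t]]$. We first show that, for $e\in\Z_p$,
\begin{equation}\label{eq:series}
(1+t)^e\in\F_p[[w]]\quad\Longrightarrow\quad e=0 .
\end{equation}
Substitute $t=-z^{p-1}$ and set $\wp=z^{-p}-z^{-1}$. Then $1+t=z^p\wp$ and $w=\pm\wp^{1-p}$. The continuous automorphism $z\mapsto z/(1+z)$ of $\F_p((z))$ sends $z^{-1}$ to $z^{-1}+1$. It therefore fixes $\wp$ and $w$, while it multiplies $1+t$ by $(1+z)^{-p}$. If $(1+t)^e$ is a power series in $w$, it follows that $(1+z)^{-pe}=1$, and hence $e=0$.

The elements $1\otimes b$ generate $R(B)$ over $\hH$, so it suffices to show that $f(1\otimes b)=0$ for homogeneous $b$.

For $p=2$, write $f(1\otimes b)=c\,x^iU_a$. Applying $f$ to \eqref{eq:singer2} and setting $x=1$ gives $c\,(1+t)^{2a+i}\in\F_2[[w]]$. Since $2a+i\neq0$, we get $c=0$ from \eqref{eq:series}.

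For odd $p$, the element $f(1\otimes b)$ is killed by $\beta$, so it has the form $c\,y^iU_a$. We apply $f$ to \eqref{eq:singerp} and set $x=0$ and $y=1$. This gives $c\,(1+t)^{a+i}\in\F_p[[w]]$, and again $c=0$.
\end{proof}

\begin{prop}\label{prop:ext}
For $a\in\Z_p\setminus\Z$, we have $\Ext_\A(\hH(a),\F_p)=0$.
\end{prop}
\begin{proof}
Let $F$ be a free $\A$-module. We claim that $\Tor^\A_s(\F_p,R(F)(a))=0$ for all $s\geq0$.

Consider $s=0$. The pairing $(h,h')\mapsto\res(hh')$ is $\A$-linear and perfect, so it identifies $\Sigma\hH$ with the graded dual of $\hH$. Let $M$ be a Tate module and let $\varphi\colon M\to\Sigma^d\F_p$ be $\A$-linear. The adjoint of $\hH\otimes M\to M\to\Sigma^d\F_p$ is then a map of Tate modules $M\to\Sigma^{d+1}\hH$, whose composite with $\res$ is $\varphi$. For $M=R(F)(a)$, this map is the twist of a map $R(F)\to\Sigma^{d+1}\hH(-a)$, which vanishes by Lemma \ref{lem:hom}. Hence $\F_p\otimes_\A R(F)(a)=0$.

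Consider $s>0$, and fix $r$. For large $m$, multiplication by $y^{p^m}$ is $\A(r)$-linear. Since $p^m\equiv1$ modulo $p-1$, we obtain a decomposition of $\A(r)$-modules
\[ R(F)=\bigoplus_{i=0}^{p-2}y^{ip^m}R'(F). \]
So $R(F)$ is flat over $\A(r)$ by Theorem \ref{thm:AGM}. By the two properties in Construction \ref{constr:twist}, the $\A(r)$-module $R(F)(a)$ is isomorphic to a suspension of $R(F)$, and is flat as well. The claim follows because $\Tor^\A_s=\colim_r\Tor_s^{\A(r)}$.

Now choose a free resolution $F_\bullet\to\F_p$. Then $R(F_\bullet)(a)$ is a resolution of $\hH(a)$ by modules whose $\Tor$-groups all vanish. Thus $\Tor^\A(\F_p,\hH(a))=0$. The $\Ext$-groups are dual to these groups.
\end{proof}

\begin{corollary}\label{cor:bottom}
Let $M$ be a finite Tate module and put $E^{s,t}=\Ext_\A^{s,t}(\Sigma M,\F_p)$.
\begin{enumerate}[i)]
\item If $M$ has no composition factor of weight $0$, then $E^{*,*}=0$.
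\item Otherwise, let $d$ be minimal such that $\Sigma^d\hH$ is a composition factor. Then $E^{s,t}=0$ for $t-s<d$, and $E^{0,d}\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Factors of non-zero weight have no $\Ext$-groups, by Proposition \ref{prop:ext}. A factor $\Sigma^e\hH$ contributes $\Ext_\A^{s,t}(\Sigma^e\F_p,\F_p)$, by Theorem \ref{thm:AGM}. This group vanishes for $t-s<e$ and is $\F_p$ for $(s,t)=(0,e)$. The long exact sequences now give both vanishing statements, for $M$ and also for all its subquotients. In particular, $\Ext^{1,d}$ vanishes on these subquotients, so $\Ext^{0,d}$ is exact on them. As it is non-zero on one composition factor, it is non-zero on $M$.
\end{proof}

\section{Homotopy actions of the group of order \texorpdfstring{$p$}{p}}

We now realize the composition series of Proposition \ref{prop:simple} by cell attachments in the stable module category. From here on, $\Rep(G)$ and $\St(G)$ without further decoration have coefficients in $\Sph_p$. Tensor products and duals $X^\vee$ in these categories are formed over $\Sph_p$. By Lemma \ref{lem:maps}, the mapping spectra of $\St(G)$ are
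\[ \map_{\St(G)}(Y,X)\simeq(Y^\vee\otimes X)^{tG}. \]

\subsection{Tate cohomology and twisted spheres}

\begin{construction}\label{constr:M}
Let $L$ be a faithful complex character of $C$. For $X\in\Rep(C)$, the inclusion $S^0\to S^L$ defines a tower of objects $S^{-nL}\otimes X$. We set
\[ M(X)=\colim_nH^*\big((S^{-nL}\otimes X)_{hC}\big). \]
By the Thom isomorphism, this is the Tate module $H^*(X_{hC})[y^{-1}]$. The functor $M$ sends cofibre sequences to long exact sequences and vanishes on $\Sph_p[C]$. It is therefore defined on $\St(C)$.

The maps in the tower have cofibres in $\Perf(\Sph_p[C])$, so they induce equivalences on Tate constructions. They are null on underlying spectra, so the limit of the homotopy fixed points is zero. The norm cofibre sequence thus gives the standard equivalence
\[ X^{tC}\simeq\lim_n\Sigma(S^{-nL}\otimes X)_{hC}. \]
\end{construction}

The spectrum $X^{tC}$ is $p$-complete by \cite[Lemma I.2.9]{NS}. The spectra in the last tower are bounded below and have cohomology of finite type. The inverse limit of their Adams spectral sequences, due to Caruso, May and Priddy \cite{CMP}, takes the following form; see \cite[Proposition 2.2]{LR}.

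\begin{thm}\label{thm:ss}
For $X\in\Rep(C)$, there is a strongly convergent spectral sequence
\[ E_2^{s,t}=\Ext_\A^{s,t}(\Sigma M(X),\F_p)\Longrightarrow\pi_{t-s}(X^{tC}). \]
Its edge map $h\colon\pi_d(X^{tC})\to\Hom_\A(\Sigma M(X),\Sigma^d\F_p)$ is the limit of the Hurewicz maps of the tower.
\end{thm}

\begin{lemma}\label{lem:finite}
For $X\in\Rep(C)$, the Tate module $M(X)$ is finite, of length at most $\dim H_*(X)$. If $M(X)=0$, then $X$ is zero in $\St(C)$.
\end{lemma}
\begin{proof}
As an $\hH$-module, $M(X)$ depends only on the chain complex $\F_p\otimes X$ with its action. Since $C$ is a $p$-group, this complex has a filtration of length $\dim H_*(X)$ whose layers are shifts of the trivial module $\F_p$. Each layer contributes a shift of $\hH$, which proves the first statement.

If $M(X)=0$, the corresponding filtration of $\F_p\otimes X^\vee$ shows that $M(X^\vee\otimes X)=0$. By Theorem \ref{thm:ss}, we have $(X^\vee\otimes X)^{tC}=0$. So the identity of $X$ is zero in $\St(C)$.
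\end{proof}

\begin{definition}
A \emph{twisted sphere with exponent} $a\in\Z_p$ is an action $T\colon BC\to BGL_1(\Sph)$ on the sphere spectrum whose mod $p$ Thom class satisfies \eqref{eq:thom}. We use the same letter for its $p$-completion.
\end{definition}

A twisted sphere is invertible for the tensor product. The Thom isomorphism and the Cartan formula give
\begin{equation}\label{eq:twistM}
M(T\otimes X)\cong M(X)(a)\qquad\text{and}\qquad M(T^{-1}\otimes X)\cong M(X)(-a).
\end{equation}
For later use, we construct twisted spheres that extend to a larger group.

\begin{construction}\label{constr:spheres}
Let $N$ be a finite group with a cyclic Sylow $p$-subgroup $N_p$ and a normal subgroup $C$ of order $p$. The case $N=C$ is allowed. Induce a faithful character of $N_p$ to a representation $V$ of $N$. Its dimension $m$ is prime to $p$, and its restriction to $C$ is a sum of non-trivial characters.

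By \cite{Atiyah}, the group $\widetilde K^0(BN)=[BN,BU]$ is the inverse limit of the groups of the skeleta, and it is profinite. Hence it is a module over $\widehat\Z=\prod_\ell\Z_\ell$. For $a\in\Z_p$, let $T_a$ be the composite
\[ BN\xrightarrow{\ \frac am(V-m)\ }BU\xrightarrow{\ J\ }BGL_1(\Sph). \]

We claim that $T_a$ restricts to a twisted sphere with exponent $a$. The Thom class $U$ of a virtual complex bundle is killed by $\beta$, and the characteristic class $\mathcal P_tU/U$ is a continuous homomorphism from $\widetilde K^0(BN)$ to a pro-$p$ group. On a non-trivial character of $C$, this class is the factor in \eqref{eq:thom} for $a=1$, because the first Chern class is a unit multiple of $y$. On $\frac am(V-m)$ it is therefore the $a$-th power of that factor, as claimed.
\end{construction}

\subsection{The stable module category}

We choose a set of representatives for $\Z_p/\Z$ containing $0$, and denote it by $\Lambda$ as well. For each $a\in\Lambda$, let $T_a$ be any twisted sphere with exponent $a$, with $T_0$ the trivial action.

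\begin{prop}\label{prop:cell}
Let $X\in\Rep(C)$ with $M(X)\neq0$. Then there are $a\in\Lambda$, $d\in\Z$ and a morphism $\Sigma^dT_a\to X$ in $\St(C)$ that induces a surjection $M(X)\to\Sigma^d\hH(a)$.
\end{prop}
\begin{proof}
Let $a$ be the weight of a composition factor of $M(X)$. After replacing $X$ by $T_a^{-1}\otimes X$, we may assume by \eqref{eq:twistM} that $a=0$. Choose $d$ as in Corollary \ref{cor:bottom}. In the spectral sequence of Theorem \ref{thm:ss}, the group $E_2^{0,d}$ is non-zero, and all differentials leaving it land in the vanishing region $t-s=d-1$. Hence there is a class $f\in\pi_d(X^{tC})$ with $h(f)\neq0$.

We view $f$ as a morphism $\Sigma^d\Sph_p\to X$ in $\St(C)$. The source and target of $h$ are functors that invert the maps with cofibre in $\Perf(\Sph_p[C])$, so $h$ is natural on $\St(C)$. By the Yoneda lemma, $h(f)$ factors through $\Sigma M(f)$. Thus $M(f)\colon M(X)\to\Sigma^d\hH$ is non-zero. It is surjective because its target is simple.
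\end{proof}

\begin{thm}\label{thm:Cp}
The functor
\[ \bigoplus_{a\in\Lambda}\Perf(\Sph_p)\longrightarrow\St(C),\qquad (Y_a)\longmapsto\bigoplus_aT_a\otimes Y_a, \]
where each $Y_a$ carries the trivial action, is an equivalence. Its inverse has the components $\Phi_aX=(T_a^{-1}\otimes X)^{tC}$.
\end{thm}
\begin{proof}
For perfect $\Sph_p$-modules $Y$ and $Y'$, we have
\[ \map_{\St(C)}(T_a\otimes Y,\,T_b\otimes Y')\simeq Y^\vee\otimes Y'\otimes(T_a^{-1}\otimes T_b)^{tC}. \]
If $a\neq b$, then $M(T_a^{-1}\otimes T_b)=\hH(b-a)$ has non-zero weight. The Tate construction then vanishes by Proposition \ref{prop:ext} and Theorem \ref{thm:ss}. If $a=b$, we use the theorem of Lin \cite{Lin} and Gunawardena \cite{Gunawardena} that the unit map $\Sph_p\to\Sph_p^{tC}$ is an equivalence. Together, these facts show that the functor is fully faithful.

Its essential image is thus a stable subcategory. We show by induction on the length of $M(X)$ that it contains every $X$. Length zero is covered by Lemma \ref{lem:finite}. Otherwise, let $X'$ be the cofibre of a morphism $\Sigma^dT_a\to X$ as in Proposition \ref{prop:cell}. Then $M(X')$ is the kernel of the surjection $M(X)\to\Sigma^d\hH(a)$, so it is shorter. Both $X'$ and $\Sigma^dT_a$ lie in the essential image, and hence so does $X$.

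Finally, $\Phi_aX=\map_{\St(C)}(T_a,X)$, which identifies the inverse.
\end{proof}

\begin{corollary}\label{cor:tate}
For $X\in\Rep(C)$, every $\Phi_aX$ is a perfect $\Sph_p$-module. In particular, $X^{tC}$ is perfect. Moreover,
\[ \sum_{a\in\Lambda}\dim H_*(\Phi_aX)\leq\dim H_*(X). \]
\end{corollary}
\begin{proof}
By the theorem, $M(X)\cong\bigoplus_a\hH(a)\otimes H^*(\Phi_aX)$. So the sum is the length of $M(X)$, which is bounded in Lemma \ref{lem:finite}.
\end{proof}

Thus a homotopy action has a finite ``fixed point spectrum'' for each weight, and together these satisfy the inequality of Smith theory. Actions that come from spaces have only one of them.

\begin{corollary}\label{cor:spaces}
An object $X\in\Rep(C)$ lies in the thick subcategory generated by $\Sph_p$ and $\Sph_p[C]$ if and only if all composition factors of $M(X)$ have weight $0$. This holds if $X$ is the $p$-completed suspension spectrum of a pointed $C$-space.
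\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{thm:Cp} and the formula for $M(X)$ just given. If $X$ is a suspension spectrum, then $H^*(X_{hC})$ is an unstable module. So for each $m\in M(X)$ and all large $n$, the series $\mathcal P_t(y^nm)$ is a polynomial in $t$. This property passes to composition factors. By Lucas' theorem, $(1+t)^e\in\F_p[[t]]$ is a polynomial only if $e$ is a non-negative integer. By \eqref{eq:thom}, all factors have weight $0$.
\end{proof}

\section{Swan theory and the Burnside ring}

In this section, we first reduce the stable module category of a group with cyclic Sylow $p$-subgroups to the representations of a smaller group. Iterating this gives the splitting of Swan theory. We then treat the uncompleted sphere and the comparison with the Burnside ring.

We write $K$ for non-connective algebraic $K$-theory. It sends Verdier sequences to fibre sequences, is invariant under idempotent completion, and commutes with direct sums of stable $\infty$-categories \cite{BGT}.

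\subsection{Groups with cyclic Sylow subgroups}

\begin{thm}\label{thm:reduction}
Let $G$ be a finite group with a non-trivial cyclic Sylow $p$-subgroup. Let $C\leq G$ have order $p$, and put $N=N_G(C)$ and $Q=N/C$. With $T_a$ as in Construction \ref{constr:spheres}, the functor
\[ \sigma\colon\bigoplus_{a\in\Lambda}\Rep(Q)\longrightarrow\Rep(G),\qquad (Y_a)\longmapsto\bigoplus_a\Ind_N^G(T_a\otimes Y_a) \]
becomes an equivalence after projection to $\St(G)$. Here $N$ acts on $Y_a$ through $Q$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:green}, we may assume that $G=N$. For $X\in\Rep(N)$, the spectrum $\Phi_aX=(T_a^{-1}\otimes X)^{tC}$ has a residual action of $Q$. By Corollary \ref{cor:tate}, it is an object of $\Rep(Q)$, and it vanishes for all but finitely many $a$. For $Y\in\Rep(Q)$, Lemmas \ref{lem:maps} and \ref{lem:orbit} give
\[ \map_{\St(N)}(T_a\otimes Y,X)\simeq\big((Y^\vee\otimes T_a^{-1}\otimes X)^{tC}\big)^{hQ}\simeq(Y^\vee\otimes\Phi_aX)^{hQ}. \]
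In the second step, we used that $Y^\vee$ is perfect and that $C$ acts trivially on it. The last spectrum is $\map_{\Rep(Q)}(Y,\Phi_aX)$. So $\Phi=(\Phi_a)$ is right adjoint to the functor in question.

The unit of this adjunction consists of the canonical maps $Y\to\Phi_a(T_a\otimes Y)=Y^{tC}$ and the zero maps to $\Phi_b(T_a\otimes Y)$ for $b\neq a$. It is an equivalence by Theorem \ref{thm:Cp}.

It remains to see that $\Phi$ is conservative. If $\Phi X=0$, then $X$ is zero in $\St(C)$ by Theorem \ref{thm:Cp}, so $(X^\vee\otimes X)^{tC}=0$. Lemma \ref{lem:orbit} gives $(X^\vee\otimes X)^{tN}=0$, and thus $X$ is zero in $\St(N)$.
\end{proof}

\begin{thm}\label{thm:splitting}
Let $G$ be a finite group with a cyclic Sylow $p$-subgroup of order $p^k$. Let $H_j$ be its subgroup of order $p^j$, and put $W_j=N_G(H_j)/H_j$. Then
\[ K(\Rep(G;\Sph_p))\simeq\bigoplus_{j=0}^k\ \bigoplus_{\Lambda^j}K(\Sph_p[W_j]). \]
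In particular, $\Sw(G;\Sph_p)$ is free abelian. It has a basis indexed by the triples consisting of an integer $0\le j\le k$, an element of $\Lambda^j$, and an isomorphism class of simple $\F_p[W_j]$-modules.
\end{thm}
\begin{proof}
For $k=0$, we have $\Rep(G)=\Perf(\Sph_p[G])$ by Lemma \ref{lem:retract}. For $k>0$, the functor $\sigma$ of Theorem \ref{thm:reduction} splits the fibre sequence
\[ K(\Sph_p[G])\longrightarrow K(\Rep(G))\longrightarrow K(\St(G)). \]
This gives
\[ K(\Rep(G))\simeq K(\Sph_p[G])\oplus\bigoplus_\Lambda K(\Rep(Q)),\qquad Q=N_G(H_1)/H_1. \]
The group $Q$ has a cyclic Sylow $p$-subgroup of order $p^{k-1}$. For $j\geq1$, we have $N_G(H_j)\leq N_G(H_1)$, so the Weyl group of $H_j/H_1$ in $Q$ is $W_j$. The splitting follows by induction on $k$.

For the last statement, we use that $K_0(\Sph_p[W])\cong K_0(\Z_p[W])$ is free on the projective covers of the simple $\F_p[W]$-modules.
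\end{proof}

The same reduction gives an analogue of Brauer's induction theorem.

\begin{corollary}\label{cor:brauer}
If $G$ has cyclic Sylow $p$-subgroups, then $\Rep(G;\Sph_p)$ is generated as a thick subcategory by the objects $\Ind_H^GT$. Here $H$ is a $p$-subgroup, and $T$ is the $p$-completion of an action $BH\to BU\to BGL_1(\Sph)$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:retract}, we may assume that $G$ is a cyclic $p$-group. We use induction on its order, the trivial group being clear. By Theorem \ref{thm:reduction} and the inductive hypothesis for $G/C$, the category $\St(G)$ is generated by objects $T_a\otimes\Ind_H^GT\simeq\Ind_H^G(T_a\otimes T)$ of the stated form. Together with $\Ind_1^G\Sph_p$, these generate $\Rep(G)$.
\end{proof}

\begin{thm}\label{thm:integral}
Let $G$ be a finite group all of whose Sylow subgroups are cyclic. For each prime $p$, let $p^{k_p}$ be the order of a Sylow $p$-subgroup, and let $W_{p,j}$ be the Weyl group of a subgroup of order $p^j$. Then there is a fibre sequence
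\[ K(\Sph[G])\longrightarrow K(\Rep(G;\Sph))\longrightarrow\bigoplus_{p}\ \bigoplus_{j=1}^{k_p}\ \bigoplus_{(\Z_p/\Z)^j}K(\Sph_p[W_{p,j}]). \]
\end{thm}
\begin{proof}
Consider the functor $\St(G;\Sph)\to\prod_p\St(G;\Sph_p)$, where $p$ runs through the prime divisors of $|G|$. For a finite spectrum $X$ with $G$-action, the integer $|G|$ acts invertibly on the cofibre of $X\to\prod_pX\otimes\Sph_p$. The Tate construction of this cofibre therefore vanishes. By Lemma \ref{lem:maps}, the functor is fully faithful.

The generators in Corollary \ref{cor:brauer} are defined over $\Sph$. Since they are induced from $p$-groups, they vanish in $\St(G;\Sph_\ell)$ for $\ell\neq p$, by Lemma \ref{lem:retract}. Hence the image of the functor generates the product as a thick subcategory, and the functor induces an equivalence on $K$-theory. The groups $K(\St(G;\Sph_p))$ were computed in the proof of Theorem \ref{thm:splitting}.
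\end{proof}

\subsection{The relation to the Burnside ring}

Let $A(G)$ be the Burnside ring of $G$. The suspension spectra of finite $G$-sets define a ring homomorphism $A(G)\to\Sw(G;\Sph)$. For $C=C_p$, Theorem \ref{thm:Cp} provides a homomorphism
\[ w\colon\Sw(C;\Sph)\longrightarrow K_0(\St(C))=\Z[\Lambda],\qquad w(X)=\sum_a\chi(\Phi_aX)\,[a], \]
where we suppress the $p$-completion of $X$.

Every twisted sphere $T$ with exponent $a$ satisfies $w(T)=[a]$. Indeed, $M(T)=\hH(a)$ is simple, so the only non-zero $\Phi_bT$ has $b\equiv a$ and one-dimensional homology. This homology lies in an even degree, by the remark after Proposition \ref{prop:simple}.

\begin{thm}\label{thm:SwCp}
There is a split short exact sequence
\[ 0\longrightarrow K_0(\Z[C_p])\longrightarrow\Sw(C_p;\Sph)\xrightarrow{\ w\ }\Z[\Z_p/\Z]\longrightarrow0. \]
Hence $\Sw(C_p;\Sph)\cong\Z\oplus\Cl(\Z[\zeta_p])\oplus\Z[\Z_p/\Z]$.
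\end{thm}
\begin{proof}
Exactness in the middle follows from Theorem \ref{thm:integral} and the isomorphism $K_0(\Sph[C_p])\cong K_0(\Z[C_p])$. The twisted spheres give a section of $w$.

For injectivity, put $D=\Z[\zeta_p,1/p]$. This is a Dedekind domain which is flat over $\Z[C_p]$. Thus
\[ X\longmapsto\sum_i(-1)^i\big[D\otimes_{\Z[C_p]}H_i(X;\Z)\big] \]
defines a homomorphism $\Sw(C_p;\Sph)\to K_0(D)$. Its restriction to $K_0(\Z[C_p])$ is the composite
\[ K_0(\Z[C_p])\longrightarrow K_0(\Z[\zeta_p])\longrightarrow K_0(D). \]
The first map is an isomorphism by Rim's theorem \cite{Rim}. The second is an isomorphism because the only prime above $p$ is principal. Finally, $K_0(\Z[\zeta_p])=\Z\oplus\Cl(\Z[\zeta_p])$.
\end{proof}

\begin{example}
We can also describe the multiplication on $\Sw(C_p;\Sph_p)$. Take $N=C_p$ in Construction \ref{constr:spheres}, so that $T_{a+b}\simeq T_a\otimes T_b$ and $T_1=S^{L-2}$. The unit circle of $L$ has one free orbit of $0$-cells and one of $1$-cells, so $[T_1]=1$. Hence $[T_a]$ depends only on the class of $a$ in $\Lambda$. With $\tau=[\Sph_p[C_p]]$, Theorem \ref{thm:splitting} gives
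\[ \Sw(C_p;\Sph_p)=\Z[\Lambda]\oplus\Z\tau,\qquad [a]\cdot\tau=\tau,\qquad\tau^2=p\tau. \]
The Burnside ring is the subring spanned by $1$ and $\tau$.
\end{example}

The last theorem needs no hypothesis on the Sylow subgroups.

\begin{thm}\label{thm:burnside}
Let $G$ be a non-trivial finite group.
\begin{enumerate}[i)]
\item The cokernel of $A(G)\to\Sw(G;\Sph)$ has uncountable rank.
\item If $G$ is a $p$-group, then $A(G)\to\Sw(G;\Sph)$ is injective. Moreover, $\Sw(G;\Sph)\otimes\mathbb Q$ is not spanned by classes induced from proper subgroups.
\end{enumerate}
\end{thm}
\begin{proof}
\textit{i)} Choose a subgroup $C$ of prime order $p$. By the double coset formula, $\Res_C^G\Ind_C^GT_a$ is the sum of a perfect $\Sph[C]$-module and $|N_G(C):C|$ conjugates of $T_a$. Automorphisms of $C$ preserve \eqref{eq:thom}, so these conjugates are twisted spheres with exponent $a$. Therefore
\[ w\big(\Res^G_C\Ind_C^GT_a\big)=|N_G(C):C|\cdot[a]. \]
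So the classes $[\Ind_C^GT_a]$ for $a\in\Lambda$ are linearly independent. The set $\Lambda$ is uncountable, whereas $A(G)$ has finite rank.

\textit{ii)} We define a homomorphism $\phi_G\colon\Sw(G;\Sph_p)\to\Z$ for every $p$-group $G$, by induction on the order. For the trivial group, it is the Euler characteristic. Otherwise, choose a central subgroup $C$ of order $p$. By Corollary \ref{cor:tate}, the Tate construction is an exact functor $\Rep(G)\to\Rep(G/C)$, and we set $\phi_G(X)=\phi_{G/C}(X^{tC})$. Since $\Sph_p^{tC}\simeq\Sph_p$ with trivial residual action, we have $\phi_G(1)=1$.

Let $H<G$ be a proper subgroup and $X\in\Rep(H)$. If $C\not\leq H$, then $(\Ind_H^GX)^{tC}=0$. If $C\leq H$, then $(\Ind_H^GX)^{tC}\simeq\Ind_{H/C}^{G/C}(X^{tC})$. By induction, $\phi_G$ vanishes on all classes induced from proper subgroups. This proves the second assertion.

It also follows that $\phi_H\circ\Res^G_H$ sends a finite $G$-set to its number of $H$-fixed points, for every $H\le G$. These numbers determine an element of $A(G)$, which proves the first assertion.
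\end{proof}

\begin{remark}\label{rem:noncyclic}
The compactness argument in Proposition \ref{prop:simple} uses that localized cohomology is finite in each degree. This fails for $C_p\times C_p$ once all Euler classes are inverted. We do not know whether Corollary \ref{cor:brauer} holds for that group.
\end{remark}

\appendix
\section{Stable module categories and the Tate construction}

We collect here the formal facts used in Sections 2 and 3. They are standard. For stable module categories of ring spectra we refer to \cite{Krause}, and for Verdier quotients and the Tate construction to \cite[Chapter I]{NS}.

Let $R$ be $\Sph$ or $\Sph_p$. We identify $\Perf(R[G])$ with the thick subcategory of $\Rep(G;R)$ generated by $R[G]$. It is a tensor ideal, and it is preserved by restriction and induction.

\begin{lemma}\label{lem:maps}
For $X,Y\in\Rep(G;R)$, there is a natural equivalence
\[ \map_{\St(G;R)}(Y,X)\simeq(Y^\vee\otimes X)^{tG} \]
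under $\map_{\Rep(G;R)}(Y,X)=(Y^\vee\otimes X)^{hG}$.
\end{lemma}
\begin{proof}
By the formula for maps in a Verdier quotient \cite[Theorem I.3.3]{NS}, the left side is the cofibre of
\[ \colim_{Z\to X}(Y^\vee\otimes Z)^{hG}\longrightarrow(Y^\vee\otimes X)^{hG}, \]
where $Z$ runs through the perfect $R[G]$-modules over $X$. The norm map of each $Y^\vee\otimes Z$ is an equivalence, and $X$ is the colimit of the $Z$. So the displayed map is the norm map of $Y^\vee\otimes X$.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $H\leq G$ have index prime to $p$. Then every $p$-local spectrum $X$ with $G$-action is a retract of $\Ind_H^G\Res_H^GX$. In particular, $X^{tG}$ is a retract of $X^{tH}$, and the restriction $\St(G)\to\St(H)$ is conservative. If $p$ does not divide $|G|$, then $\St(G)=0$.
\end{lemma}
\begin{proof}
Induction and coinduction agree. The resulting composite $X\to\Ind_H^G\Res_H^GX\to X$ is multiplication by the index on underlying homotopy groups, so it is an equivalence.
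\end{proof}

\begin{lemma}\label{lem:orbit}
Let $N$ be a finite group with a cyclic Sylow $p$-subgroup $N_p$ and a normal subgroup $C$ of order $p$. For $X\in\Rep(N)$, the canonical map $X^{tN}\to(X^{tC})^{h(N/C)}$ is an equivalence.
\end{lemma}
\begin{proof}
The norm map of $N$ is the composite of the norm maps of $N/C$ and of $C$. So the fibre of the canonical map is $(X_{hC})^{t(N/C)}$. By Lemma \ref{lem:retract}, this is a retract of $(X_{hC})^{t(N_p/C)}$, the corresponding fibre for $N_p$. The latter vanishes, since the lemma holds for cyclic $p$-groups acting on bounded below spectra \cite[Lemma II.4.1]{NS}.
\end{proof}

The last lemma is a form of the Green correspondence.

\begin{lemma}\label{lem:green}
Let $G$ be a finite group with cyclic Sylow $p$-subgroups, let $C\leq G$ have order $p$, and put $N=N_G(C)$. Then $\Ind_N^G\colon\St(N)\to\St(G)$ is an equivalence.
\end{lemma}
\begin{proof}
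The group $N$ contains a Sylow $p$-subgroup of $G$, and $C$ is its only subgroup of order $p$. Hence $N\cap gNg^{-1}$ has order prime to $p$ for every $g\notin N$. By the double coset formula and Lemma \ref{lem:retract}, the unit $X\to\Res_N^G\Ind_N^GX$ is an equivalence in $\St(N)$. So induction is fully faithful. Its right adjoint, the restriction, is conservative by Lemma \ref{lem:retract}.
\end{proof}

\end{document}
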